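\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\IM}{Im}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\title[The free L\"owner theorem]{The free L\"owner theorem: Pencils, Julia's
inequality and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pascoe and Tully-Doyle proved that a real analytic free function is locally
monotone exactly when it extends to a free Pick function. We give a short proof
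of their theorem, valid on every real free domain and for functions that are
only $C^1$. At each point, the Kraus operators of the derivative determine a
finite linear pencil, whose Schur complement is a rational free Pick function
obeying a Julia inequality. This one inequality supplies both a convergent
subsequence and the boundary values of its limit. The proof uses no power
series and no infinite-dimensional models, and it assumes no version of
L\"owner's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\mathbb H$ for the set of complex numbers with positive imaginary part.
A \emph{Pick function} is a holomorphic map from $\mathbb H$ into its closure.
L\"owner discovered that these functions govern the order on self-adjoint
matrices.

\begin{theorem}[L\"owner \cite{Lo}]\label{classical}
A function $f:(a,b)\to\R$ preserves the order on self-adjoint matrices of every
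size with spectrum in $(a,b)$ if and only if it extends continuously to
$\mathbb H\cup(a,b)$ as a Pick function.
\end{theorem}

Many proofs can be found in \cite{Do,Si}. Pascoe and Tully-Doyle \cite{PTD}
extended the theorem to several noncommuting variables. Our purpose is to prove
their result by linear algebra and one normal families argument.

\subsection{The free functional calculus}

Let $\M_n$ be the $n\times n$ complex matrices and $\RR_n$ the self-adjoint
ones. Put $\M^d=\bigcup_n\M_n^d$ and $\RR^d=\bigcup_n\RR_n^d$, with the disjoint
union topology. Operations and inequalities on tuples are taken coordinatewise.
For example, $TX=(TX_1,\dots,TX_d)$, and for a scalar $s$ we write
$X+s=(X_1+sI,\dots,X_d+sI)$. The norm of a tuple is the largest operator norm of
its coordinates.

\begin{definition}
A \emph{real free domain} is a nonempty set $D\subset\RR^d$, closed under direct
sums and unitary conjugation, such that each $D_n=D\cap\RR_n^d$ is open in
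$\RR_n^d$. It is \emph{convex} if each $D_n$ is convex. A \emph{real free
function} on $D$ is a map $f$ that sends each $D_n$ into $\RR_n$ and satisfies
\[
f(X\oplus X')=f(X)\oplus f(X'),\qquad f(U^*XU)=U^*f(X)U\quad(U\text{ unitary}).
\]
\end{definition}

We call $f$ $C^1$, or real analytic, if it is so on each $D_n$ as a function of
the matrix entries. The derivative $Df(X):\RR_n^d\to\RR_n$ is always extended by
complex linearity to a map $\M_n^d\to\M_n$. The definitions in \cite{PTD} ask
for more: there $D$ is also closed under direct summands, and real analyticity
refers to free power series. We need neither condition.

\subsection{Free Pick functions}

Set $\IM Z=(Z-Z^*)/2i$. The free upper half plane is $\Pi^d=\bigcup_n\Pi_n^d$,
where $\Pi^d_n=\{Z\in\M_n^d:\IM Z>0\}$.

\begin{definition}
A \emph{free Pick function} is a map $F$ on $\Pi^d$ that sends each $\Pi_n^d$
holomorphically into $\M_n$, respects direct sums, satisfies
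$F(S^{-1}ZS)=S^{-1}F(Z)S$ whenever both points lie in $\Pi^d$, and has
$\IM F\ge0$. A \emph{L\"owner extension} of a real free function $f$ on $D$ is a
continuous map on $\Pi^d\cup D$ that equals $f$ on $D$ and is a free Pick
function on $\Pi^d$.
\end{definition}

This is the notion used in \cite{PTD}. Indeed, continuous free functions on
$\Pi^d$ are automatically holomorphic \cite{HKM,KVV}. Also, a L\"owner extension
respects all similarities within $\Pi^d\cup D$: no point of $D$ is similar to a
point of $\Pi^d$, and for two similar points of $D$ one adds $i\eps$ to both and
lets $\eps\downarrow0$.

\subsection{Free matrix monotonicity}

A real free function $f$ is \emph{matrix monotone} if $f(X)\le f(X')$ whenever
$X\le X'$ in $D$. If $f$ is $C^1$, it is \emph{locally monotone} if
$Df(X)[H]\ge0$ whenever $X\in D_n$ and $0\le H\in\RR_n^d$. For real analytic
$f$, the equivalence below is \cite[Theorem 4.3]{PTD}.

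\begin{theorem}\label{main}
Let $f$ be a $C^1$ real free function on a real free domain $D$. Then $f$ is
locally monotone if and only if it has a L\"owner extension. The extension is
unique. If $f$ is real analytic, the extension agrees near each point of $D$
with the holomorphic continuation of $f$.
\end{theorem}

A matrix monotone $C^1$ function is locally monotone, as one sees from
difference quotients. On a convex domain the converse follows by integrating the
derivative along the segment from $X$ to $X'$. So Theorem \ref{main} contains
the form of the result stated as \cite[Theorem 1.8]{PTD}.

\begin{corollary}\label{convex}
A $C^1$ real free function on a convex real free domain is matrix monotone if
and only if it has a L\"owner extension.
\end{corollary}

We know of four earlier approaches.

The proof in \cite{PTD} applies the Choi--Kraus theorem to the derivative at
each point and patches the results into a global model by means of a free Hardy
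space. The model is continued analytically using localizing matrices and a
lurking isometry, and an extension theorem of Agler and McCarthy \cite{AM}
finishes the argument. We take our starting point from that paper, namely the
complete positivity of the derivative and the identities in Lemma \ref{der}.
None of the later steps is needed.

P\'alfia \cite{Pal,Pal2} treats functions of positive operators, with no
regularity assumption. He shows that monotone functions are concave, obtains
linear pencils by separation from the hypograph, and represents the function
through Schur complements and a compactness argument. In form this is the
closest work to ours. Our pencils are instead computed from the derivative, so
that concavity, separation and the shape of the domain play no part.

Pascoe \cite{Pa} gave a very short deduction for convex domains from the theorem
of Agler, McCarthy and Young on commuting tuples \cite{AMY}. There the work is
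done by the cited theorem, which already contains the $C^1$ case of Theorem
\ref{classical}.

The ``royal road'' of Pascoe and Tully-Doyle \cite{RR}, again for convex
domains, derives analyticity from Theorem \ref{classical} and a
wedge-of-the-edge theorem. It then builds a Hilbert space realization from the
Taylor coefficients and deduces the continuation from it. The papers
\cite{Pa,RR} also cover general operator systems, which we do not consider.

The only outside results in our proof of Theorem \ref{main} are the Choi--Kraus
theorem for matrices, Montel's theorem and Schwarz reflection.

\subsubsection{The argument in one variable}

The following sketch is for orientation only. Take distinct points
$x_1,\dots,x_n$ and the L\"owner matrix $L_{jl}=(f(x_j)-f(x_l))/(x_j-x_l)$, with
$L_{ll}=f'(x_l)$. Monotonicity gives $L\ge0$; suppose that $L>0$. The matrix
$A_{jl}=x_lL_{jl}-f(x_l)$ is symmetric, and $(x_lL-A)e_l=f(x_l)\mathbf 1$, where
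$\mathbf 1$ is the vector of ones. The rational Pick function
$g(z)=1/(\mathbf 1^*(zL-A)^{-1}\mathbf 1)$ then satisfies, by the
Cauchy--Schwarz inequality,
\[
|g(z)-f(x_l)|\le f'(x_l)\,\frac{|z-x_l|^2}{\IM z}.
\]
As the nodes become dense, this estimate keeps the functions $g$ in a normal
family. Any limit $F$ obeys $|F(x+iy)-f(x)|\le f'(x)y$, and so it extends $f$.

The ingredients of this sketch are classical. Passing to the limit in rational
interpolants is L\"owner's own plan \cite{Lo,Do}, and finite interpolation
problems also underlie \cite{AMY}. The pencil $zL-A$ is a variant of the Loewner
pencil of Mayo and Antoulas \cite{MA}. Schur complements of pencils with
positive coefficients were studied by Bessmertny\u\i\ \cite{Be}. The estimate is
a form of Julia's inequality; a free version, also proved by applying
Cauchy--Schwarz to a model, is due to McCarthy and Pascoe \cite{MP}. For other
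work on free interpolation at a matrix point, see \cite{AJP,HMVW}. Our
contribution is the observation that, in any number of variables, the commutator
identity for $Df(X)$ produces the pencil directly (Lemma \ref{pencil}), and that
the resulting estimate does all the remaining work.

\subsection{The structure of the paper}

Section \ref{background} collects the facts about derivatives that we use, and
Section \ref{foundations} contains two lemmas of linear algebra. Theorem
\ref{main} is proved in Section \ref{lowner}. Section \ref{auto} is a
supplement, on which nothing earlier depends; it removes the $C^1$ hypothesis
from Corollary \ref{convex}. The models and the Nevanlinna representations of
\cite{PTD} are not used or discussed.

\section{Background}\label{background}

\subsection{Derivatives of real free functions}

The following identities are standard; compare \cite[Section 2]{PTD}.

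\begin{lemma}\label{der}
Let $f$ be a $C^1$ real free function on $D$, and let $X\in D_n$ and
$X'\in D_{n'}$. For all $H\in\M_n^d$, $H'\in\M_{n'}^d$, $T\in\M_n$ and
$B\in\M_p$,
\begin{align}
Df(X\oplus X')[H\oplus H']&=Df(X)[H]\oplus Df(X')[H'],\label{sum}\\
Df(X)[TX-XT]&=Tf(X)-f(X)T,\label{comm}\\
Df(I_p\otimes X)[B\otimes H]&=B\otimes Df(X)[H].\label{amp}
\end{align}
\end{lemma}

\begin{proof}
By linearity we may take $H,H',T,B$ self-adjoint. For \eqref{sum},
differentiate the direct sum property. For \eqref{comm}, differentiate
$f(e^{itT}Xe^{-itT})=e^{itT}f(X)e^{-itT}$ at $t=0$. For \eqref{amp},
conjugation by a unitary $U\otimes I$ reduces us to diagonal $B$, and that case
follows from \eqref{sum}.
\end{proof}

\subsection{Completely positive maps}

A linear map $\Phi:\M_n\to\M_n$ is \emph{completely positive} if
$\mathrm{id}_{\M_p}\otimes\Phi$ preserves positive semidefiniteness for every
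$p$.

\begin{theorem}[Choi \cite{Ch}, Kraus \cite{Kr}]\label{choi}
If $\Phi:\M_n\to\M_n$ is completely positive, there are finitely many
$K_r\in\M_n$ such that $\Phi(H)=\sum_rK_r^*HK_r$ for all $H\in\M_n$.
\end{theorem}

\section{Foundations}\label{foundations}

\subsection{The lurking self-adjoint matrix}

\begin{lemma}\label{lurk}
Let $V_0,\dots,V_m\in\M_n$ be linearly independent, and let
$W_0,\dots,W_m\in\M_n$ satisfy
\[
\sum_jV_j^*TW_j=\sum_jW_j^*TV_j\qquad\text{for all }T\in\M_n.
\]
Then $W_j=\sum_la_{jl}V_l$ for some self-adjoint scalar matrix $A=(a_{jl})$.
\end{lemma}

\begin{proof}
Taking $T$ to be a matrix unit and comparing entries gives
\[
\sum_lV_l^*\otimes W_l=\sum_lW_l^*\otimes V_l.
\]
Choose linear functionals $\lambda_j$ on $\M_n$ with
$\lambda_j(V_l^*)=\delta_{jl}$, and apply $\lambda_j$ to the first factor. This
yields $W_j=\sum_la_{jl}V_l$ with $a_{jl}=\lambda_j(W_l^*)$. Finally,
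$a_{jl}=\lambda_j\big(\sum_s\overline{a_{ls}}V_s^*\big)=\overline{a_{lj}}$.
\end{proof}

\subsection{Schur complements of pencils}

Let $L_1,\dots,L_d\ge0$ and $A=A^*$ be scalar matrices with rows and columns
indexed by $0,\dots,m$. For $Z\in\M_n^d$ put
\[
L(Z)=\sum_{k=1}^dL_k\otimes Z_k,\qquad
\Lambda(Z)=L(Z)-A\otimes I=
\begin{pmatrix}\Lambda_{11}(Z)&\Lambda_{12}(Z)\\
\Lambda_{21}(Z)&\Lambda_{22}(Z)\end{pmatrix},
\]
where $\Lambda_{11}(Z)\in\M_n$ is the block with index $(0,0)$. We call
$\Lambda$ an \emph{admissible pencil} if the lower right $m\times m$ corner of
$\sum_kL_k$ is positive definite. Its \emph{Schur complement} is
\[
g=\Lambda_{11}-\Lambda_{12}\Lambda_{22}^{-1}\Lambda_{21}.
\]
When $m=0$, the pencil is admissible and $g=\Lambda$.

\begin{lemma}\label{schur}
The Schur complement $g$ of an admissible pencil is a free Pick function. For
each $Z\in\Pi^d$ there is a block column $U$ with top block $I$ such that
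\begin{equation}\label{U}
\Lambda(Z)U=\col{g(Z)}{0},\qquad \IM g(Z)=U^*L(\IM Z)U.
\end{equation}
\end{lemma}

\begin{proof}
If $\IM Z_k\ge\eps I>0$ for all $k$, then
$\IM\Lambda(Z)=L(\IM Z)\ge\eps\sum_kL_k\otimes I$. Hence $\Lambda_{22}(Z)$ has
positive definite imaginary part and is invertible. So $g$ is a free rational
expression defined throughout $\Pi^d$. In particular it is holomorphic and
respects direct sums and similarities. The column
\[
U=\col{I}{-\Lambda_{22}(Z)^{-1}\Lambda_{21}(Z)}
\]
satisfies the first identity in \eqref{U}. Therefore $g(Z)=U^*\Lambda(Z)U$.
Taking imaginary parts gives the second identity, and with it $\IM g(Z)\ge0$.
\end{proof}

\section{L\"owner's theorem}\label{lowner}

For $X\in\RR_n^d$ and $Z\in\Pi_n^d$, let $Q(X,Z)$ be the tuple with coordinates
\[
Q(X,Z)_k=(Z_k-X_k)(\IM Z_k)^{-1}(Z_k-X_k)^*.
\]
Note that $Q(X,X+iY)=Y$ for $Y>0$.

\begin{definition}
Let $f$ be a $C^1$ real free function on $D$. A free Pick function $g$
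\emph{fits $f$ at} $X\in D_n$ if it satisfies the Julia inequality
\begin{equation}\label{julia}
\norm{g(Z)-f(X)}\le\norm{Df(X)[Q(X,Z)]}\qquad\text{for all }Z\in\Pi_n^d.
\end{equation}
\end{definition}

We prove the equivalence in Theorem \ref{main} in the following longer form.

\begin{theorem}\label{full}
For a $C^1$ real free function $f$ on a real free domain $D$, the following are
equivalent.
\begin{enumerate}
\item $f$ is locally monotone.
\item For each finite subset of $D$, some free Pick function fits $f$ at all of
its points.
\item Some free Pick function fits $f$ at every point of $D$.
\item $f$ has a L\"owner extension.
\end{enumerate}
\end{theorem}

We first dispose of the three soft implications. The construction that gives
$(1\Rightarrow2)$ occupies Section \ref{construction}.

\begin{proof}[Proof of $(2\Rightarrow3)$]
Choose a sequence $X^{(1)},X^{(2)},\dots$ that is dense in $D$, and let $g_N$
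fit $f$ at the first $N$ of these points. Fix $n$. Since $D$ is closed under
direct sums, some $X=X^{(\nu)}$ has size a multiple $pn$ of $n$. For $N\ge\nu$
and $Z\in\Pi_n^d$,
\[
\norm{g_N(Z)}=\norm{g_N(I_p\otimes Z)}
\le\norm{f(X)}+\norm{Df(X)[Q(X,I_p\otimes Z)]}.
\]
The right side is continuous in $Z$ and does not depend on $N$. By Montel's
theorem and a diagonal argument, a subsequence of $(g_N)$ converges locally
uniformly on every $\Pi_n^d$. The limit is a free Pick function that fits $f$ at
each $X^{(\nu)}$. Both sides of \eqref{julia} are continuous in $X$, so it fits
$f$ at every point of $D$.
\end{proof}

\begin{proof}[Proof of $(3\Rightarrow4)$]
Let $F$ fit $f$ everywhere, and put $F=f$ on $D$. For $X\in D$ and $Y>0$,
inequality \eqref{julia} reads
\[
\norm{F(X+iY)-f(X)}\le\norm{Df(X)[Y]}.
\]
Suppose $X+iY\in\Pi^d$ tends to a point $X^0\in D$. Then $X\to X^0$, so
eventually $X\in D$, and $Y\to0$. Since $f$ is $C^1$, it follows that
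$F(X+iY)\to f(X^0)$. Thus $F$ is continuous on $\Pi^d\cup D$.
\end{proof}

\begin{proof}[Proof of $(4\Rightarrow1)$]
Let $F$ be a L\"owner extension, $X\in D_n$ and $H>0$. The function
$\psi(z)=F(X+zH)$ is holomorphic on $\mathbb H$. It is continuous up to a real
interval around $0$, where it takes the self-adjoint values $f(X+tH)$. By
Schwarz reflection it continues holomorphically to a neighborhood of $0$. Hence
\begin{equation}\label{dirder}
\frac{d}{dt}\Big|_{t=0}f(X+tH)=\psi'(0)
=\lim_{t\downarrow0}\frac{\IM\psi(it)}{t}\ge0.
\end{equation}
So $Df(X)[H]\ge0$ for $H>0$, and by continuity for $H\ge0$.
\end{proof}

\subsection{The pencil construction}\label{construction}

In this subsection $f$ is $C^1$ and locally monotone.

\begin{lemma}\label{pencil}
For each $X\in D_n$ there are an admissible pencil $\Lambda$ and a block column
$V$ with top block $I$ such that
\begin{equation}\label{V}
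\Lambda(X)V=\col{f(X)}{0},\qquad
Df(X)[H]=V^*L(H)V\quad\text{for all }H\in\M_n^d.
\end{equation}
\end{lemma}

\begin{proof}
Write $Df(X)[H]=\sum_k\Phi_k(H_k)$. By \eqref{amp}, the map
$\mathrm{id}_{\M_p}\otimes\Phi_k$ is the $k$-th partial derivative of $f$ at
$I_p\otimes X$, so it is positive. Theorem \ref{choi} therefore gives
\[
Df(X)[H]=\sum_{k,r}K_{kr}^*H_kK_{kr}.
\]
Let $V_0=I,V_1,\dots,V_m$ be a basis for the span of $I$ and all the $K_{kr}$,
and let $V$ be the column with these blocks. Let $c_{kr}$ be the row of
coordinates of $K_{kr}$ in this basis, so that $K_{kr}=(c_{kr}\otimes I)V$. Put
\[
L_k=\sum_rc_{kr}^*c_{kr}\ge0.
\]
Then the second identity in \eqref{V} holds. The rows $c_{kr}$ and
$(1,0,\dots,0)$ together span all rows of length $m+1$. So for a nonzero column
$\xi$ with $\xi_0=0$ we have $\sum_k\xi^*L_k\xi=\sum_{k,r}|c_{kr}\xi|^2>0$,
which is the condition for admissibility.

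It remains to find $A$. Define
\[
W=L(X)V-\col{f(X)}{0}.
\]
For every $T\in\M_n$,
\begin{align*}
V^*(I\otimes T)W&=Df(X)[TX]-Tf(X),\\
W^*(I\otimes T)V&=Df(X)[XT]-f(X)T.
\end{align*}
The right sides are equal by \eqref{comm}. By Lemma \ref{lurk},
$W=(A\otimes I)V$ with $A$ self-adjoint. This is the first identity in
\eqref{V}.
\end{proof}

For example, let $f(x)=-1/x$, and let $X$ be an invertible self-adjoint matrix
that is not a scalar. We may take $V_1=X^{-1}$. Then
$\Lambda(z)=\left(\begin{smallmatrix}0&-1\\-1&z\end{smallmatrix}\right)$, whose
Schur complement is $-1/z$.

\begin{lemma}\label{fit}
The Schur complement $g$ of the pencil in Lemma \ref{pencil} fits $f$ at $X$.
\end{lemma}

\begin{proof}
Let $Z\in\Pi_n^d$ and $Y=\IM Z$, and take $U$ as in Lemma \ref{schur}. Both $U$
and $V$ have top block $I$, and $\Lambda(X)$ and $f(X)$ are self-adjoint. So
\eqref{U} and \eqref{V} give
\[
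g(Z)-f(X)=V^*\Lambda(Z)U-(\Lambda(X)V)^*U=V^*L(Z-X)U.
\]
The last expression is a product $RC$, where $R$ is the block row and $C$ the
block column with entries
\[
R_k=V^*\big(L_k^{1/2}\otimes(Z_k-X_k)Y_k^{-1/2}\big),\qquad
C_k=\big(L_k^{1/2}\otimes Y_k^{1/2}\big)U.
\]
By \eqref{V} and \eqref{U} again,
\[
RR^*=Df(X)[Q(X,Z)],\qquad C^*C=\IM g(Z)=\IM\big(g(Z)-f(X)\big).
\]
Consequently
\[
\norm{g(Z)-f(X)}^2\le\norm{RR^*}\norm{C^*C}
\le\norm{Df(X)[Q(X,Z)]}\,\norm{g(Z)-f(X)},
\]
and \eqref{julia} follows.
\end{proof}

\begin{proof}[Proof of $(1\Rightarrow2)$]
Apply Lemma \ref{fit} to the direct sum of the given points. It is then enough
to show that if $X,X'\in D$ and $g$ fits $f$ at $X\oplus X'$, then $g$ fits $f$
at $X$ and at $X'$. Use \eqref{julia} at $X\oplus X'$ with the argument
$Z\oplus(X'+i\eps)$. By \eqref{sum},
\[
\norm{g(Z)-f(X)}\le
\max\big\{\norm{Df(X)[Q(X,Z)]},\ \eps\norm{Df(X')[(I,\dots,I)]}\big\}.
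\]
Let $\eps\downarrow0$. The argument for $X'$ is symmetric.
\end{proof}

This completes the proof of Theorem \ref{full}.

\subsection{Uniqueness and analytic continuation}

\begin{proof}[Proof of Theorem \ref{main}]
Only the last two assertions remain. Let $\Omega\subset\M_n^d$ be an open ball
centered at a point of $D_n$, so small that $\Omega\cap\RR_n^d\subset D_n$.
Suppose $G$ is continuous on $\Omega\cap(\Pi^d\cup D)$, holomorphic on
$\Omega\cap\Pi^d$, and zero on $\Omega\cap D$. If $X+iY\in\Omega\cap\Pi^d$, then
$\{z:X+zY\in\Omega\}$ is an open convex set containing $0$ and $i$. The function
$z\mapsto G(X+zY)$, defined on the part of this set where $\IM z\ge0$, vanishes
on a real interval. By reflection it vanishes identically. Hence $G=0$.

If $f$ is real analytic, shrink $\Omega$ so that $f$ continues holomorphically
to it, and let $G$ be the difference between this continuation and a L\"owner
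extension. We conclude that the two agree on $\Omega\cap\Pi^d$.

For uniqueness, let $G$ be the difference of two L\"owner extensions. Since
$\Pi_n^d$ is connected, $G=0$ on $\Pi_n^d$ whenever $D_n$ is nonempty. For any
other $n$, choose $p$ with $D_{pn}$ nonempty and use
$G(I_p\otimes Z)=I_p\otimes G(Z)$.
\end{proof}

\section{Automatic differentiability}\label{auto}

The papers \cite{Pal,Pa,RR} assume no smoothness of $f$. For tuples of matrices
we can recover this feature from an elementary part of the one variable theory.
The idea of restricting $f$ to lines in positive directions is taken from
\cite{RR}.

\begin{theorem}[L\"owner \cite{Lo}; see {\cite[Chapter VII]{Do}}]\label{two}
If $\varphi:(a,b)\to\R$ preserves the order on $2\times2$ self-adjoint matrices
with spectrum in $(a,b)$, then $\varphi$ is $C^1$, and $\varphi'$ is nonnegative
and convex.
\end{theorem}

\begin{proposition}\label{C1}
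A matrix monotone real free function on a real free domain is $C^1$.
\end{proposition}

\begin{proof}
Fix $X^0\in D_n$, and choose $\delta>0$ so that the closed ball of radius
$\delta$ about $X^0$ in $\RR_n^d$ lies in $D_n$. On this ball
$f(X^0-\delta)\le f\le f(X^0+\delta)$, so $\norm f\le M$ for some $M$. Let
$\norm{X-X^0}<\delta/2$, let $H\ge0$ with $\norm H\le\delta/8$, and let $v$ be a
unit vector. Define $\varphi(t)=v^*f(X+tH)v$ for $|t|<4$. If $T\in\RR_2$ has
spectrum in $(-4,4)$, then diagonalizing $T$ shows that
$I_2\otimes X+T\otimes H\in D$ and
\[
\varphi(T)=(I_2\otimes v)^*f(I_2\otimes X+T\otimes H)(I_2\otimes v).
\]
So Theorem \ref{two} applies. By convexity of $\varphi'$,
\[
0\le\varphi'(t)\le\frac12\int_{t-1}^{t+1}\varphi'(s)\,ds\le M\qquad(|t|\le2).
\]
A convex function from $[-2,2]$ to $[0,M]$ is $M$-Lipschitz on $[-1,1]$. Since
$v$ was arbitrary, the directional derivative $\partial_Hf(X)$ exists, has norm
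at most $M$, and satisfies
\[
\norm{\frac{f(X+tH)-f(X)}{t}-\partial_Hf(X)}\le M|t|\qquad(0<|t|\le1).
\]
Now let $H$ run through a basis of $\RR_n^d$ consisting of such tuples. The
corresponding partial derivatives are bounded near $X^0$. As $X^0$ was
arbitrary, $f$ is continuous on $D_n$. The last estimate then shows that the
partial derivatives are locally uniform limits of continuous functions, so they
are continuous.
\end{proof}

\begin{corollary}
A real free function on a convex real free domain is matrix monotone if and only
if it has a L\"owner extension.
\end{corollary}

\begin{proof}
The forward direction is Proposition \ref{C1} together with Corollary
\ref{convex}. For the converse, note that the derivation of \eqref{dirder} did
not use the $C^1$ hypothesis. If $X\le X'$ in $D$ and $\eps>0$ is small, it
shows that $f$ increases along the segment from $X$ to $X'+\eps$. Since $f$ is
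continuous, letting $\eps\downarrow0$ gives $f(X)\le f(X')$.
\end{proof}

\end{document}
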